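\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{A short proof of the Feynman--Lagerstrom criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feynman and Lagerstrom (1956) proposed that the vorticity of a Prandtl--Batchelor
eddy is the value for which the boundary layer around it closes up periodically.
Drivas, Iyer and Nguyen (2023) proved that this determines both the vorticity and
the layer when the wall velocity is close to the slip of a constant vorticity Euler
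flow. We give a short, self-contained proof of their theorem. A rescaling removes
the unknown vorticity from the differential equation and leaves one parameter,
which enters the wall data linearly. Existence then follows from a single
contraction in an algebra of absolutely convergent Fourier series, with no energy
estimates. The layer decays exponentially, and a maximum principle shows that it is
unique among all bounded classical solutions without flow reversal.
\end{abstract}

\maketitle

\section{Introduction}

Consider steady viscous flow in a smooth, bounded, simply connected vessel
$M\subset\R^2$, driven by a wall which slides along itself with speed $f$:
\begin{align*}
u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\qquad \nabla\cdot u^\nu&=0
&&\text{in } M,\\
u^\nu\cdot\hat n=0,\qquad u^\nu\cdot\hat\tau&=f &&\text{on } \p M.
\end{align*}
Prandtl \cite{Prandtl} and Batchelor \cite{Batchelor} argued that a limit
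$\nu\to0$ with a single eddy has the form $\omega_0u_*$, where $\omega_0$ is a
constant and $u_*$ is the Euler flow in $M$ with unit vorticity. Write
$q_e=u_*\cdot\hat\tau$ for the slip of $u_*$, regarded as a function of arc length
$s\in\T_L=\R/L\mathbb{Z}$, where $L=|\p M|$. A boundary layer has to join the wall
speed $f$ to the outer speed $\omega_0q_e$. In von Mises coordinates
$(s,\psi)\in\T_L\times[0,\infty)$, its tangential velocity $q$ obeys
\begin{equation}\label{prandtl}
\begin{gathered}
\p_sQ-q\,\p_\psi^2Q=0,\qquad Q=q^2-\omega_0^2q_e^2,\\
Q(s,0)=f^2(s)-\omega_0^2q_e^2(s),\qquad Q(s,\infty)=0.
\end{gathered}
\end{equation}
See \cite{OS} or \cite[\S2]{DIN} for the derivation.

\begin{question}
For which $\omega_0$ does \eqref{prandtl} have a solution which is periodic in $s$?
\end{question}

On a disk $q_e$ is constant, and Batchelor \cite{Batchelor} and Wood \cite{Wood}
found that $\omega_0^2q_e^2$ must be the mean of $f^2$. For nearly constant $f$,
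Kim \cite{Kim} constructed the layer, and Fei, Gao, Lin and Tao \cite{FGLT}
constructed the corresponding Navier--Stokes flows. There are analogous results for
the annulus \cite{FGLT2}, for a channel with counter-moving walls \cite{JT}, and
for magnetohydrodynamics in a disk \cite{GLZ}. In each of these settings the outer
speed is constant along a wall and is given by an explicit formula. For variable
$q_e$, Feynman and Lagerstrom \cite{FL} obtained a necessary condition which
involves the unknown layer, together with an explicit approximation to $\omega_0$.
Drivas, Iyer and Nguyen \cite[Theorem 3]{DIN} proved existence and uniqueness for
$f$ near $q_e$, and justified the approximation. The purpose of this note is to give
a simpler proof of their result.

We first fix the meaning of a solution. A non-vanishing $q_e$ may be taken positive,
since \eqref{prandtl} is invariant under reversing the signs of $s,q,q_e$ and $f$.
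As in \cite{DIN}, $q$ is then the positive root $\sqrt{\omega_0^2q_e^2+Q}$, which is
what makes $\psi$ a coordinate, and the sign of $\omega_0$ is that required by the
matching $q(s,\infty)=\omega_0q_e(s)$. Call a function $Q$ \textit{regular} if it is
bounded and continuous on $\T_L\times[0,\infty)$, with
$\p_sQ,\p_\psi Q,\p_\psi^2Q$ continuous for $\psi>0$. A \textit{solution} is a pair
$(\omega_0,q)$ satisfying \eqref{prandtl} with $\omega_0\ge0$, $q>0$ and $Q$ regular.
The space $X_{2,m}$ of \cite{DIN} has, up to equivalence, the norm
\[
\|Q\|_{X_{2,m}}=\sum_{(i,j)\in I}
\big\|(1+\psi)^m\p_s^i\p_\psi^jQ\big\|_{L^2(\T_L\times\R_+)},
\qquad I=\{0,1,2\}^2\cup\{(3,0)\}.
\]

\begin{thm}[The periodic layer and its vorticity]\label{main}
Let $q_e,g:\T_L\to\R$ be smooth, with $q_e>0$, and let $f=q_e+\ve g$. There are
$\ve_*,C>0$, depending only on $(q_e,g)$, such that for $0<\ve\le\ve_*$ the problem
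\eqref{prandtl} has exactly one solution $(\omega_0,q)$. It satisfies $\omega_0>0$,
\begin{equation}\label{formula}
\omega_0^2=\frac{\int_0^Lq_ef^2\rmd s}{\int_0^Lq_e^3\rmd s}+\omega_{\rm Err},
\qquad|\omega_{\rm Err}|\le C\ve^2,
\end{equation}
and
\begin{equation}\label{decay}
|\p_s^i\p_\psi^jQ(s,\psi)|\le C\ve\,e^{-\psi/C}\qquad\text{for all }(i,j)\in I.
\end{equation}
In particular $\|Q\|_{X_{2,m}}\le C_m\ve$ for every $m$, including $m=50$.
\end{thm}

This contains \cite[Theorem 3]{DIN}, where the bound is in $X_{2,50}$ and exponential
decay is indicated in a remark. Uniqueness is obtained there from the small-data
estimates in $X_{2,50}$. Here a competing solution need not be small or decay at any
particular rate. Solutions with $Q\in X_{2,50}$ and $q>0$ are covered: $Q$ and
$\p_sQ$ are bounded and continuous by Sobolev embedding, and $\p_\psi^2Q=\p_sQ/q$.

\begin{rem}[The error term]
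Multiply the equation in \eqref{prandtl} by $\psi q_e/q$ and integrate by parts,
using \eqref{decay} and $\int_0^Lq_eq_e'\rmd s=0$. This gives the condition of
\cite{FL} in the form
\[
\omega_{\rm Err}\int_0^Lq_e^3\rmd s
=2\int_0^\infty\!\!\int_0^L\psi\,q_e'\,\frac{(q-\omega_0q_e)^2}{q}\rmd s\rmd\psi .
\]
On a disk the right side vanishes and one recovers the Batchelor--Wood formula. The
proof below does not use this identity.
\end{rem}

In \cite{DIN}, the unknown $\omega_0$ sits in the linear operator, in the
nonlinearity and in the data. The pair $(\omega_0,Q)$ is found by a coupled
iteration, controlled by four bootstrap bounds and a hierarchy of weighted energy
estimates. Two observations allow us to do without these. First, the similarity
scaling of Prandtl's equation takes $\omega_0$ out of both the operator and the
nonlinearity (\S\ref{scaling}). What remains is one fixed equation, with wall data
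affine in $\omega_0^{-2}$, and that number can be eliminated by averaging. Second,
if one takes a weighted supremum of each Fourier mode and then sums over the modes,
the explicit Green's function gains a full tangential derivative. Such norms are
submultiplicative, so the nonlinearity is estimated from its power series without
ever being differentiated (\S\ref{proof}).

Several ingredients are borrowed. The tangential variable $t$ in \eqref{change}, the
splitting \eqref{split} and the mode-by-mode solution of the linear problem all
appear in \cite[\S5]{DIN}. That the mean mode selects $\omega_0$ is the idea of
\cite{Batchelor,Wood,FL}. Norms of our type go back to Duchon and Robert \cite{DR};
see Ambrose \cite{Ambrose} for their use in a parabolic problem. Barrier arguments in
von Mises variables are classical \cite{OS}. No result from these works is assumed
in the proof.

\section{Derivation of the rescaled equation}\label{scaling}

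Let $T=\int_0^Lq_e\rmd s$. Given $\omega_0>0$, set
\begin{equation}\label{change}
t=\frac{2\pi}{T}\int_0^sq_e(s')\rmd s',\qquad
y=\sqrt{\frac{2\pi}{T\omega_0}}\;\psi,\qquad
Q(s,\psi)=\omega_0^2V(t,y),\qquad\mu=\omega_0^{-2}.
\end{equation}
The map $s\mapsto t$ is a smooth diffeomorphism of $\T_L$ onto
$\T=\R/2\pi\mathbb{Z}$ which depends only on $q_e$. We use it to regard $q_e$ and $f$
as functions of $t$. With $p=\sqrt{1+V/q_e^2}$ we have $q=\omega_0q_ep$, and
\[
\p_sQ-q\,\p_\psi^2Q=\frac{2\pi}{T}\,\omega_0^2q_e\,\big(V_t-pV_{yy}\big).
\]
Solutions of \eqref{prandtl} with $\omega_0>0$ therefore correspond one-to-one to
pairs $(\mu,V)$, with $\mu>0$ and $V>-q_e^2$ regular, such that
\begin{equation}\label{rescaled}
V_t=pV_{yy},\qquad V(t,0)=\mu f^2-q_e^2,\qquad V(t,\infty)=0.
\end{equation}
The differential equation no longer contains $\omega_0$. It is equivalent to
\begin{equation}\label{split}
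V_t-V_{yy}=N(V),\qquad N(V):=\Big(1-\big(1+V/q_e^2\big)^{-1/2}\Big)V_t .
\end{equation}
We denote the mean in $t$ by
$\avg{b}=\frac1{2\pi}\int_\T b\rmd t=\frac1T\int_0^Lb\,q_e\rmd s$. The value of $\mu$
for which the wall data in \eqref{rescaled} have mean zero is
\begin{equation}\label{mustar}
\mu_*:=\frac{\avg{q_e^2}}{\avg{f^2}}
=\frac{\int_0^Lq_e^3\rmd s}{\int_0^Lq_ef^2\rmd s}=1+O(\ve).
\end{equation}
Thus \eqref{formula} amounts to $\mu=\mu_*+O(\ve^2)$.

\section{Proof of Theorem \ref{main}}\label{proof}

Constants in $\lesssim$ and $O(\cdot)$ depend only on $(q_e,g)$. We take $\ve\le1$
small enough that $f\ge q_e/2$.

\subsection{Main bounds and the fixed point}

For $V=\sum_{k\in\mathbb{Z}}V_k(y)e^{ikt}$, $b=\sum_{k\in\mathbb{Z}}b_ke^{ikt}$ and
$r\in\{2,3\}$, put
\[
[V_k]=\sup_{y\ge0}e^{y/2}|V_k(y)|,\qquad
\|V\|_r=\sum_k(1+|k|)^r[V_k],\qquad
|b|_r=\sum_k(1+|k|)^r|b_k|.
\]
Let $A_r$ be the Banach space of real continuous functions on $\T\times[0,\infty)$
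with $\|V\|_r<\infty$. Smooth $b$ have $|b|_r<\infty$. From the definition,
\begin{equation}\label{pointwise}
|\p_t^iV(t,y)|\le\|V\|_r\,e^{-y/2}\qquad(0\le i\le r).
\end{equation}
We need three lemmas, whose proofs follow that of the theorem.

\begin{lem}\label{linear}
Let $F\in A_2$ and let $b:\T\to\R$ be smooth, with
\begin{equation}\label{compat}
\avg{b}=-\int_0^\infty y\,\avg{F}(y)\rmd y .
\end{equation}
Then $V_t-V_{yy}=F$, $V(\cdot,0)=b$ has a regular solution $V=S(b,F)$, linear in the
pair $(b,F)$, with
\[
\|V\|_3+\|V_y\|_2+\|V_{yy}\|_2\lesssim|b|_3+\|F\|_2 .
\]
\end{lem}

\begin{lem}\label{nonlinear}
Let $a=|q_e^{-2}|_2$ and $\rho\le1/(2a)$, and let $B_\rho$ be the closed ball of
radius $\rho$ about $0$ in $A_3$. If $V,W\in B_\rho$, then $|V|\le q_e^2/2$,
$N(V)\in A_2$, and
\[
\|N(V)-N(W)\|_2\le6a\rho\,\|V-W\|_3 .
\]
\end{lem}

\begin{lem}\label{maxp}
Let $W(t,y)$ be regular and periodic in $t$, with any period. Let $W(t,\infty)=0$ and
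$b=W(\cdot,0)$. Suppose that, for some $\delta\ge0$, we have
$|W_{yy}|\le\delta e^{-y/2}$ at each point with $y>0$ at which $W_t=0$. Then
\[
\min|b|\le4\delta\qquad\text{and}\qquad\sup|W|\le\max|b|+4\delta .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Existence.} For $\rho\le1/(2a)$ and $V\in B_\rho$, define
\[
\mu(V)=\mu_*-\frac1{\avg{f^2}}\int_0^\infty y\,\avg{N(V)}\rmd y,\qquad
\Phi(V)=S\big(\mu(V)f^2-q_e^2,\;N(V)\big).
\]
By \eqref{mustar}, this choice of $\mu(V)$ is exactly the condition \eqref{compat},
so $\Phi$ is well defined. Note that $N(0)=0$, $\mu(0)=\mu_*$, $|f^2|_3\lesssim1$ and
$|\mu_*f^2-q_e^2|_3\lesssim\ve$. By \eqref{pointwise} and Lemma \ref{nonlinear},
\begin{equation}\label{mulip}
|\mu(V)-\mu(W)|\lesssim\|N(V)-N(W)\|_2\lesssim\rho\,\|V-W\|_3 .
\end{equation}
Lemma \ref{linear} therefore gives a constant $K$, independent of $\ve$ and $\rho$,
such that
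\[
\|\Phi(0)\|_3\le K\ve,\qquad
\|\Phi(V)-\Phi(W)\|_3\le K\rho\,\|V-W\|_3\qquad(V,W\in B_\rho).
\]
Take $\rho=2K\ve$, with $\ve$ so small that $a\rho\le\frac12$ and $K\rho\le\frac12$.
Then $\Phi$ maps $B_\rho$ into itself and is a contraction. Let $V$ be its fixed
point and $\mu=\mu(V)$. Taking $W=0$ in \eqref{mulip} gives
\[
|\mu-\mu_*|\lesssim\|N(V)\|_2\lesssim\ve^2 .
\]
Hence $\mu>0$ for small $\ve$, and $\omega_0=\mu^{-1/2}$ satisfies \eqref{formula}.
Since $|\mu f^2-q_e^2|_3\lesssim\ve$, Lemma \ref{linear} and \eqref{pointwise} also
give
\begin{equation}\label{Vdecay}
|\p_t^i\p_y^jV|\lesssim\ve\,e^{-y/2}\qquad\text{for }(i,j)\in I.
\end{equation}
Moreover $V\ge-q_e^2/2$ by Lemma \ref{nonlinear}, and $V$ satisfies \eqref{split}.
So $(\mu,V)$ solves \eqref{rescaled}. Undoing \eqref{change}, in which
$\omega_0=1+O(\ve)$, yields a solution of \eqref{prandtl} satisfying \eqref{decay}.

\medskip
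\textit{Uniqueness.} Let $(\tilde\omega_0,\tilde q)$ be any solution. Because
$\tilde q>0$, the derivative $\p_\psi^2\tilde Q$ vanishes wherever $\p_s\tilde Q$
does. So Lemma \ref{maxp} applies to $\tilde Q$, in the variables $(s,\psi)$, with
$\delta=0$. Its first conclusion says that $f^2-\tilde\omega_0^2q_e^2$ vanishes at
some point, whence $\tilde\omega_0=1+O(\ve)$. Its second conclusion then gives
$\sup|\tilde Q|\lesssim\ve$. For small $\ve$, the solution therefore corresponds to a
pair $(\tilde\mu,\tilde V)$ solving \eqref{rescaled}, with
$\tilde p=\sqrt{1+\tilde V/q_e^2}\ge\frac12$.

Let $(\mu,V)$ be the pair constructed above and put $W=\tilde V-V$. Subtracting the
equations,
\[
W_t=\tilde p\,W_{yy}+\frac{V_{yy}}{q_e^2(\tilde p+p)}\,W,\qquad
W(t,0)=(\tilde\mu-\mu)f^2,\qquad W(t,\infty)=0.
\]
By \eqref{Vdecay}, $W$ satisfies the hypothesis of Lemma \ref{maxp} with some
$\delta\lesssim\ve\sup|W|$. The two conclusions of that lemma give, in turn,
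\[
|\tilde\mu-\mu|\min f^2\le4\delta,\qquad
\sup|W|\le|\tilde\mu-\mu|\max f^2+4\delta\lesssim\delta\lesssim\ve\sup|W| .
\]
For small $\ve$ this forces $W=0$, and then $\tilde\mu=\mu$. Thus
$(\tilde\omega_0,\tilde q)=(\omega_0,q)$.
\end{proof}

\subsection{Linear estimates}

\begin{proof}[Proof of Lemma \ref{linear}]
We solve $ikV_k-V_k''=F_k$, $V_k(0)=b_k$, for each $k$. For $k=0$, take
\[
V_0(y)=-\int_y^\infty(z-y)F_0(z)\rmd z .
\]
Then $[V_0]\le4[F_0]$, and $V_0(0)=b_0$ by \eqref{compat}. For $k\ne0$, let $\kappa$
be the square root of $ik$ with real part $\sigma=\sqrt{|k|/2}$, and take
\[
V_k(y)=b_ke^{-\kappa y}+\int_0^\infty
\frac{e^{-\kappa|y-z|}-e^{-\kappa(y+z)}}{2\kappa}\,F_k(z)\rmd z .
\]
The kernel has modulus at most $|k|^{-1/2}e^{-\sigma|y-z|}$. Since
$e^{y/2}e^{-z/2}\le e^{|y-z|/2}$ and $\sigma-\frac12\ge\frac15|k|^{1/2}$, we get
\[
[V_k]\le|b_k|+\frac{[F_k]}{|k|^{1/2}}\int_\R e^{-(\sigma-1/2)|x|}\rmd x
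\le|b_k|+\frac{10}{|k|}[F_k].
\]
Summing over $k$ gives $\|V\|_3\le|b|_3+20\|F\|_2$. For every $k$, the equation gives
$[V_k'']\le|k|[V_k]+[F_k]$. In particular $V_k'$ has a limit at infinity, which is
zero because $V_k$ is bounded. So $V_k'(y)=-\int_y^\infty V_k''$ and
$[V_k']\le2[V_k'']$. Summing these bounds controls $\|V_y\|_2$ and $\|V_{yy}\|_2$,
and justifies differentiating the series term by term. Finally, $V$ is real because
$V_{-k}=\overline{V_k}$.
\end{proof}

\subsection{Nonlinear estimates}

\begin{proof}[Proof of Lemma \ref{nonlinear}]
The Fourier coefficients of a product are given by convolution. Since
$1+|k+l|\le(1+|k|)(1+|l|)$ and $[vw]\le[v][w]$, it follows that
\[
\|VW\|_2\le\|V\|_2\|W\|_2,\qquad\|q_e^{-2}V\|_2\le a\|V\|_2 .
\]
Also $\|V\|_2$ and $\|V_t\|_2$ are each at most $\|V\|_3$. For $V\in B_\rho$ we thus
have $|V/q_e^2|\le a\rho\le\frac12$, and the binomial series gives
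\[
N(V)=\sum_{n\ge1}c_n\,(q_e^{-2}V)^nV_t,\qquad
c_n=-\binom{-1/2}{n},\qquad|c_n|\le1 .
\]
The $n$th term comes from an $(n+1)$-linear map $A_3^{n+1}\to A_2$ of norm at most
$a^n$, so the series converges in $A_2$. Replacing $V$ by $W$ one factor at a time,
\[
\|N(V)-N(W)\|_2\le\sum_{n\ge1}(n+1)(a\rho)^n\,\|V-W\|_3\le6a\rho\,\|V-W\|_3 .
\qedhere
\]
\end{proof}

\subsection{Maximum principle}

\begin{proof}[Proof of Lemma \ref{maxp}]
For $\eta>0$, the function
\[
Z=W+4(\delta+\eta)e^{-y/2}-\eta y
\]
is periodic in $t$ and tends uniformly to $-\infty$ as $y\to\infty$, so it attains its
maximum. If this happened at a point with $y>0$, we would have $W_t=Z_t=0$ there, and
hence $Z_{yy}=W_{yy}+(\delta+\eta)e^{-y/2}>0$, which is impossible at a maximum. The
maximum is therefore on $y=0$, and $W\le\max b+4(\delta+\eta)+\eta y$. Letting
$\eta\to0$, and arguing in the same way for $-W$, we obtain
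\[
\min b-4\delta\le W\le\max b+4\delta .
\]
This gives the bound on $\sup|W|$. Letting $y\to\infty$ shows that $\min b\le4\delta$
and $\max b\ge-4\delta$. As $b$ is continuous, it takes a value in
$[-4\delta,4\delta]$.
\end{proof}

\end{document}
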